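# Quadratic Proliferation and Saturation of Threshold Tongues in Hodgkin–Huxley Neurons under Temporal Interference Stimulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The threshold of a Hodgkin–Huxley neuron driven by two tones, plotted against their detuning, splits into more and more "tongues" as the observation time $T$ grows. Mishra *et al.* fitted the number of tongues to $T^{1.36}$ and described the curve as a fractal. We derive the counting law. When the driven response is stable and meets the detection level nondegenerately, the number of tongues of prominence above $\epsilon$ has the scaling form $T^2\mathcal F(\epsilon T^2)$. It grows as $T^2$ and then saturates at a multiple of $1/\epsilon$, and we determine both constants. Farey fractions mark the walls between tongues, and the limiting curve has box dimension exactly 1. We verify the hypotheses for the full Hodgkin–Huxley equations at all sufficiently small detection levels, and for the associated integrate-and-fire neuron at every level. For the 50 mV spike criterion they remain assumptions.

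## I. Introduction

An excitable system is characterised first of all by its threshold, the weakest stimulus that produces a response. In nerve membranes this depends on the time course of the stimulus, because ionic currents recover while the input acts. The Hodgkin–Huxley (HH) equations are the standard description of this dependence [1,2].

Temporal interference (TI) stimulation applies two detuned sinusoids at once [3]. Its action at kilohertz frequencies has been studied in conductance-based models [4,5], and by averaging in the FitzHugh–Nagumo model [6,7]. When the carrier period is comparable to the ionic time constants, averaging fails and the timing of individual carrier peaks matters.

Mishra, Sunil Kumar, Qi and Ganesan [8] explored this regime numerically. They found a Farey-ordered hierarchy of local minima, or tongues, in the threshold as a function of detuning. The number of tongues grew as $T^D$, with $D=1.36\pm0.12$, up to $T=200$ ms and declined afterwards. They stressed that $D$ is empirical: it moved between 1.00 and 1.43 when the minimum prominence of a tongue was changed. They interpreted the hierarchy through mode locking, which is well known in periodically forced HH neurons [9,10].

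Several earlier results bear on these observations. Gendelman and Karmi [11] showed that the escape threshold of a forced, undamped parabolic well follows a continuous curve at irrational frequency ratios and exceeds it at certain rational ones. Casado-Pascual, Cubero and Renzoni [12] showed that time averages under two-frequency forcing have resonances of width of order $1/(qT)$ at the ratio $p/q$. Functions with a spike at every rational resemble Thomae's popcorn function, whose dimensions are known [13,14]. Random lattices describe the hitting times of linear flows on tori [15,16]. None of these works counts the minima of a threshold curve.

Here we obtain that count. We reduce the threshold curve to a lower envelope of nearly parabolic branches, one for each coincidence of the peaks of the two tones. We then count its minima using the equidistribution theorem of Elkies and McMullen [17] and the distribution of Farey fractions. The exponent is 2 when all tongues are counted, and is eventually 0 at any fixed prominence. The work is analytical throughout.

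## II. Mathematical Model

We use the model of Ref. [8], in units of ms, mV and $\mu\mathrm{A/cm^2}$:

$$
\begin{aligned}
\dot V&=I_{\rm ext}-120\,m^3h\,(V-115)-36\,n^4(V+12)-0.3\,(V-10.59),\\
\dot x&=\alpha_x(V)(1-x)-\beta_x(V)\,x,\qquad x=m,h,n.
\end{aligned}\tag{1}
$$

The rates are

$$
\begin{aligned}
\alpha_m&=\frac{0.1(25-V)}{e^{(25-V)/10}-1},&\alpha_h&=0.07e^{-V/20},&\alpha_n&=\frac{0.01(10-V)}{e^{(10-V)/10}-1},\\
\beta_m&=4e^{-V/18},&\beta_h&=\frac1{e^{(30-V)/10}+1},&\beta_n&=0.125e^{-V/80}.
\end{aligned}
$$

The neuron starts in its exact resting state, whose voltage $V_r$ is within 0.003 mV of zero. It receives the current

$$
I_{\rm ext}=J\left[1+\sin\omega t+\sin(\omega+\Delta\omega)t\right].\tag{2}
$$

## III. Analytical Setup

Let $\rho=1+\Delta\omega/\omega$ be the frequency ratio, restricted to a compact interval $R\subset(0,\infty)$. We measure time in carrier cycles, $s=\omega t/2\pi$, so the observation window has length $Q=\omega T/2\pi$. The phases of the two tones are $\theta=(s,\rho s)$ modulo 1. For a detection level $V_{\rm th}>V_r$, the threshold curve is

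$$
J_Q(\rho)=\min\Big\{J\ge0:\ \max_{0\le s\le Q}V(s;J,\rho)\ge V_{\rm th}\Big\}.\tag{3}
$$

It is lower semicontinuous in $\rho$ and decreases to a limit $J_\infty$ as $Q\to\infty$. We write $|\cdot|$ for the measure of a set and $\|\cdot\|$ for the distance to the nearest integer. The positive constants $c,C,\gamma$ may change from line to line.

***Tongues***— An *$\epsilon$-tongue* of a function $f$ is an interval $(x,z)$ containing a point $y$ with $f(y)+\epsilon<\min\{f(x),f(z)\}$. Let $N_\epsilon[f]$ be the largest number of disjoint $\epsilon$-tongues. When the minima have distinct heights, this is the number of minima of prominence above $\epsilon$, the quantity counted in Ref. [8]. Three properties follow from the definition.

- **(P1)** $N_\epsilon[\min(f,g)]\le N_\epsilon[f]+N_\epsilon[g]$.
- **(P2)** If $|f-g|\le\delta$, then $N_{\epsilon+2\delta}[f]\le N_\epsilon[g]$.
- **(P3)** Cutting the domain at a point lowers the total count by 0 or 1.

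***Hypotheses***— We suppose that there are continuous functions $0<J_0<J_1$ on a neighbourhood of $R$ with the following properties.

**(H1) Stability.** For $0\le J\le J_1(\rho)$ and any initial phases, the linearised propagator along the solution from rest satisfies $|\Phi(s,s')|\le Ce^{-\gamma(s-s')}$ for $s\ge s'\ge0$, with uniform constants.

This allows arbitrarily large transient amplification. We show in Sec. IV A that it gives a smooth steady response $W$ on the torus of phases, with

$$
V(s;J,\rho)=W(s,\rho s;J,\rho)+O(e^{-\gamma s}).\tag{4}
$$

**(H2) Nondegenerate crest.** For $J<J_0(\rho)$, $W<V_{\rm th}$ everywhere. For $J=J_0(\rho)$, the maximum of $W$ equals $V_{\rm th}$ and is attained at a single phase $\theta^*(\rho)$, the *crest*. At the crest $\partial_JW>0$, and $\mathsf H=-\partial_\theta^2W/\partial_JW$ is positive definite.

By the implicit function theorem, $J_0$ and $\theta^*$ are smooth. Lift $\theta^*$ to $\mathbb R^2$ and put

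$$
b=\theta_2^*-\rho\,\theta_1^*,\qquad
\kappa=\frac{\det\mathsf H}{2\,(1,\rho)\,\mathsf H\,(1,\rho)^{\mathsf T}},\qquad
\sigma=\frac{J_0'}{2\kappa}.\tag{5}
$$

**(H3) Frequency dependence.** The functions $J_0'$ and $b''$ have finitely many zeros in $R$.

***Onset and clipping***— Switching on the stimulus may cause a crossing at an amplitude below $J_0$. The ratios at which the onset does not set the threshold in this way form the set

$$
E=\{\rho\in R:\ J_Q(\rho)>J_0(\rho)\text{ for every finite }Q\}.\tag{6}
$$

The hypotheses say nothing about amplitudes far above $J_0$. We therefore fix a sufficiently small $\eta>0$ and study

$$
f_Q=\min(J_Q,J_0+\eta),\qquad N_\epsilon(Q)=N_\epsilon[f_Q].
$$

We show in Sec. IV C that $f_Q=J_Q$ except within $O(1/Q)$ of finitely many fractions. On any closed subinterval avoiding these fractions, the results concern $J_Q$ itself. By (P1), our lower bounds hold for $J_Q$ on all of $R$.

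## IV. Results and Discussion

Let $\Lambda$ be a Haar-random planar lattice of covolume 1. Let $P(u,A)$ be the probability that $\Lambda$ has no point in $(-u,1-u)\times(0,A)$, and define

$$
\Psi(\sigma)=\int_0^1u\,P\!\left(u,\frac{2|\sigma|}{u}\right)du.\tag{7}
$$

In Sec. IV B we show that $\Psi>0$ and that $\Psi(\sigma)=\frac12-\frac{12}{\pi^2}|\sigma|+O(\sigma^2)$. Equation (17) gives $P$ explicitly.

**Theorem 1 (counting law).** *Assume* (H1)–(H3). *Then $N_\epsilon(Q)\le C\min\{Q^2,1/\epsilon\}$ for all large $Q$ and all $\epsilon\ge0$. As $Q\to\infty$ and $\epsilon\to0$, the following hold.*

*(a) If $\epsilon Q^2\to0$, in particular if $\epsilon=0$, then*

$$
\frac{N_\epsilon(Q)}{Q^2}\longrightarrow\int_E\Psi(\sigma(\rho))\,d\rho.\tag{8}
$$

*(b) If $\epsilon Q^2\to\infty$, then*

$$
\epsilon\,N_\epsilon(Q)\longrightarrow\frac1{4\pi^2}\int_E\kappa(\rho)\,d\rho.\tag{9}
$$

*(c) There is a nonincreasing function $\mathcal F$ such that, for all but countably many $\lambda>0$, $\epsilon Q^2\to\lambda$ implies $N_\epsilon(Q)/Q^2\to\mathcal F(\lambda)$.*

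*(d) All these limits are positive if $J_\infty(\rho_0)>J_0(\rho_0)$ at a single point $\rho_0\in R$.*

**Theorem 2 (geometry).** *Assume* (H1)–(H3).

*(a) In the regime of Theorem 1(b), the count is attained, up to $o(1/\epsilon)$, by tongues whose endpoints are reduced fractions $p/q$. At these fractions $f_Q=J_0+h_{p/q}+o(\epsilon)$, where*

$$
h_{p/q}=\kappa(p/q)\,\frac{\|q\,b(p/q)\|^2}{q^2}.\tag{10}
$$

*(b) The total variation of $f_Q$ is $O(\ln Q)$. Its graph is covered by $O(\delta^{-1}\ln\delta^{-1})$ squares of side $\delta$, uniformly in large $Q$. The graph of $J_\infty$ has box dimension 1.*

**Theorem 3 (Hodgkin–Huxley equations).** *For every $\omega>0$ and every $R$, the system (1)–(2) satisfies* (H1)–(H3) *whenever $V_{\rm th}-V_r$ is sufficiently small. For the carrier $\omega=0.2$ rad/ms and the range $R=[0.05,2.9]$ of Ref. [8], the condition of Theorem 1(d) holds as well. For the integrate-and-fire neuron whose subthreshold dynamics is the linearisation of (1), both statements hold at every level $V_{\rm th}>V_r$.*

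The proofs of Theorems 1 and 2 use only the analyticity of (1), the boundedness of its solutions and the hypotheses. The hypotheses are local in $\rho$. If they and the condition in (d) hold on one subinterval, then the whole curve has at least $cT^2$ local minima.

Under these conditions 1.36 is not an asymptotic exponent. The count crosses over from exponent 2 to exponent 0 when $Q$ is of order $(\kappa/\epsilon)^{1/2}$. A larger prominence brings the crossover forward, in agreement with the fall of the fitted exponent reported in Ref. [8]. We do not claim a quantitative fit to those data, which cover at most 6.4 carrier cycles in the fitted range. At 200 ms the leading term $\frac12|R|Q^2$ of Eq. (14) is 58, against 82 reported tongues.

Theorem 2 places the Farey fractions on the walls between the resolved tongues. No locking of a spike train is involved, since (3) depends only on the first crossing. The wall at $p/q$ lies within $2/(qQ)$ of that fraction, so a fixed detuning grid eventually misses it unless $p/q$ is a grid point. This is a possible cause of the decline observed at long times.

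### A. Reduction to an Envelope of Parabolas

***Steady response***— The existence of $W$ is a standard invariant-graph property [18]. We include the argument because we need derivatives in $\rho$.

Start the system from rest at time $-s$, with phases $\theta+(\tau,\rho\tau)$ at time $\tau$. Call the solution $\mathbf X(\tau)$ and put $U_s(\theta;J,\rho)=\mathbf X(0)$. The state in the original problem at time $s$ is then $U_s(s,\rho s;J,\rho)$.

Each derivative of $\mathbf X$ in $(s,\theta,J,\rho)$ solves the linearised equation, with forcing built from lower derivatives and from derivatives of the stimulus. By (H1) and induction, it is bounded by a polynomial in $s$.

The derivative $\partial_s\mathbf X$ solves the unforced linearised equation, so it is $O(e^{-\gamma(\tau+s)})$. Its own derivatives have forcing that is linear in lower derivatives of $\partial_s\mathbf X$, with polynomially bounded coefficients. They therefore obey the same bound up to a polynomial factor.

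Integrating $\partial_sU_s$ to infinity shows that $U_s$ converges exponentially fast, with all derivatives. The voltage component of the limit is $W$. Thus (4) holds and may be differentiated.

***Passes near the crest***— When the first phase equals $k+\theta_1^*$, the second differs from $l+\theta_2^*$ by

$$
y_{kl}(\rho)=k\rho-l-b(\rho),\qquad k,l\in\mathbb Z.\tag{11}
$$

We call $(k,l)$ a *pass*. For large $k$, $y_{kl}$ is increasing, and we denote its zero by $\rho_{kl}$. Since $y_{k+q,l+p}=y_{kl}+q\rho-p$, the point $\rho_{k+q,l+p}$ lies between $\rho_{kl}$ and $p/q$. This is the form that the mediant rule takes here.

**Lemma 1.** *There are $k_0$ and $Q_0$ such that, for $Q\ge Q_0$,*

$$
f_Q=\min\big\{J_0+\eta,\ J_{Q_0},\ j_{kl}\ \ (k_0\le k\le Q+C)\big\}.\tag{12}
$$

*Each branch $j_{kl}$ is strictly convex on an interval of length comparable to $1/k$ centred at $\rho_{kl}$. It exceeds $J_0+\eta$ at the ends of this interval and is set to $+\infty$ outside. For complete passes, meaning $k\le Q-C$, it does not depend on $Q$, and*

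$$
j_{kl}(\rho)=g(y_{kl}(\rho),\rho)+O(e^{-\gamma k}),\qquad g(y,\rho)=J_0+\kappa y^2+O(y^3).\tag{13}
$$

*Here $g$ is smooth and convex in $y$, and the estimate may be differentiated once. For the other passes, (13) holds as a lower bound.*

*Proof.* Near the crest, $W=V_{\rm th}$ has a smooth solution $J=\Gamma(\theta,\rho)$. It takes its minimum $J_0$ at the crest, with Hessian $\mathsf H$. Suppose that $s$ is large, $(s,\rho s)$ is near the crest and $J$ is near $J_0$. By (4), $V\ge V_{\rm th}$ is then equivalent to $J\ge\tilde\Gamma(s,\rho)$, where $\tilde\Gamma=\Gamma(s,\rho s,\rho)+O(e^{-\gamma s})$ together with derivatives.

Fix $r_2\ll r_1\ll1$ and consider the rectangle

$$
|s-k-\theta_1^*(\rho_{kl})|\le r_1,\qquad|\rho-\rho_{kl}|\le r_2/k.
$$

In the coordinates $s$ and $k(\rho-\rho_{kl})$, the phase map has Jacobian $\left(\begin{smallmatrix}1&0\\\rho&1\end{smallmatrix}\right)+O(1/k)$. Its second derivatives, and the first derivatives of $\rho$, are $O(1/k)$. Hence $\tilde\Gamma$ is strictly convex on the rectangle for large $k$.

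Let $j_{kl}(\rho)$ be the minimum of $\tilde\Gamma$ over the times $s\le Q$ in the rectangle, omitting the pass if there are none. Minimising over one variable preserves strict convexity. For a complete pass the minimiser is interior and nondegenerate. This gives (13) with

$$
g(y,\rho)=\min_\tau\Gamma(\theta_1^*+\tau,\ \theta_2^*+y+\rho\tau,\ \rho),
$$

whose quadratic coefficient is the $\kappa$ of (5). Truncation at $Q$ can only raise the minimum. At the ends of the interval $j_{kl}\ge J_0+cr_2^2>J_0+\eta$.

By (H2) and compactness, the set of $(\theta,J)$ with $J\le J_0+\eta$ and $W\ge V_{\rm th}-\eta$ shrinks uniformly to $(\theta^*,J_0)$ as $\eta\to0$. So for small $\eta$ and large $Q_0$, every crossing with $J\le J_0+\eta$ and $s\ge Q_0$ occurs in one of the rectangles. Conversely, each value $j_{kl}(\rho)$ produces a crossing. This proves (12). ∎

The fixed function $J_{Q_0}$ is defined by analytic inequalities on a compact set, so it is globally subanalytic. By the monotonicity theorem [19], it is $C^1$ and monotone between finitely many points. Hence $N_0[J_{Q_0}]<\infty$. For each $k$, there are $k|R|+O(1)$ branches meeting $R$, and each has at most one tongue. By (P1),

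$$
N_0(Q)\le\tfrac12|R|Q^2+O(Q).\tag{14}
$$

***Effect of the onset***— For small $\delta$, let $J_\delta^{\rm on}$ be the minimum of $J_{Q_0}$ and the complete branches with $k<\ln^2\delta$.

**Lemma 2.** *Fix $L>0$, and consider $(J_\delta^{\rm on}-J_0)/\delta$ on $[\rho-L\delta,\rho+L\delta]$ as $\delta\to0$. For almost every $\rho\in E$, its infimum tends to $+\infty$. For almost every $\rho\notin E$, its supremum is at most $o(1)$. Moreover, $|E|>0$ if $J_\infty(\rho_0)>J_0(\rho_0)$ for some $\rho_0\in R$.*

*Proof.* The set where $\min_l|y_{kl}|<k^{-2}$ has measure $O(k^{-2})$. By the Borel–Cantelli lemma, almost every $\rho$ has $|y_{kl}(\rho)|\ge k^{-2}$ for all large $k$. For such $k<\ln^2\delta$, (13) gives, throughout the interval,

$$
j_{kl}-J_0\ge ck^{-4}-Ce^{-\gamma k}\ge c'\ln^{-8}\delta.
$$

If $\rho\in E$, the finitely many remaining functions exceed $J_0$ by a fixed amount near $\rho$, by lower semicontinuity. This proves the first claim.

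If $\rho\notin E$, then $j(\rho)\le J_0(\rho)$, where $j$ is $J_{Q_0}$ or one fixed complete branch. The function $j-J_0$ is piecewise $C^1$, and its derivative vanishes at almost every point of its zero set. So for almost every such $\rho$ we have $(j-J_0)(\rho')\le o(|\rho'-\rho|)$. This proves the second claim.

Finally, suppose that $J_\infty(\rho_0)>J_0(\rho_0)$. By (13), $|y_{kl}(\rho_0)|\ge c$ for all $k\ge k_1$, with $k_1$ large. Let $|\rho-\rho_0|\le r$, with $r$ small. Then $J_{Q_0}$ and the branches with $k<k_1$ exceed $J_0$ by lower semicontinuity. Those with $k_1\le k\le c'/r$ exceed it because $|y_{kl}|\ge c/2$. A later branch can reach $J_0$ only where $|y_{kl}|\le Ce^{-\gamma k/2}$. These sets have total measure $O(e^{-c''/r})=o(r)$, so $|E|>0$. ∎

### B. Lattice Analysis of Tongue Proliferation

Call the minimum point of a branch its *vertex*. By (13), the vertex of a complete branch lies where $y_{kl}=-\sigma/k+O(k^{-2})$. We call a vertex *hidden* if the branch lies strictly above $f_Q$ there.

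The lowest point of a tongue is a local minimum of one of the functions in (12). With $O(1)$ exceptions, it is therefore a vertex that is not hidden. We must find the proportion of such vertices.

***Equidistribution***— Rescale the passes to the affine lattice

$$
\mathcal L_Q(\rho)=\{(u,v)=(k/Q,\ Q\,y_{kl}(\rho)):\ k,l\in\mathbb Z\}.\tag{15}
$$

Let $\mathcal L$ be the random lattice $\Lambda$, shifted by a vector that is uniform modulo $\Lambda$. We use the following theorem of Elkies and McMullen ([17], Theorem 2.2; see also [20], Theorem 1).

> Suppose that $b$ is Lipschitz and that $\{\rho: b(\rho)=c_1\rho+c_2\}$ has measure zero for all rational $c_1,c_2$. If $\rho$ is drawn from a smooth probability density, then $\mathcal L_Q(\rho)$ converges in law to $\mathcal L$ as $Q\to\infty$.

By (H3), the graph of $b$ meets each line finitely often, so the theorem applies. Approximation in $L^1$ extends it to any density on $R$. Consequently $(\rho,\mathcal L_Q(\rho))$ converges jointly, with $\mathcal L$ independent of $\rho$.

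***Local profile***— Fix $L$ and examine $f_Q$ on the window $\rho+x/Q^2$, $0\le x\le L$. Measure heights from $J_0(\rho)$ in units of $\kappa/Q^2$.

Consider a pass whose point $(u,v)$ lies in a compact part of the strip $0<u<1$. By (13), its branch is $2\sigma x+(v+ux)^2+o(1)$, and its vertex is at $x=-v/u-\sigma/u^2+o(1)$. Branches with $k\ge\ln^2(Q^{-2})$ and large $|v|$ stay above $cv^2-O(1)$. For almost every $\rho\in E$, Lemma 2 with $\delta=Q^{-2}$ removes $J_{Q_0}$ and the earlier branches.

Almost surely $\mathcal L$ has points inside the strip and none on its boundary. So for $\rho$ uniform in $E$, the rescaled curve converges in law, in the uniform norm, to

$$
F(x)=2\sigma x+\min_{(u,v)\in\mathcal L,\ 0<u<1}(v+ux)^2.\tag{16}
$$

The convergence is joint with that of the branches and vertices just described.

For almost every $\rho\notin E$, these vertices are eventually all hidden. Indeed, they stand at height $\sigma^2/u^2+o(1)$ above $J_0$, with $\sigma\neq0$, whereas $J_\delta^{\rm on}$ stands at most $o(1)$ above it.

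***Density of minima***— The points of $\mathcal L$ have unit mean density, and the lattice seen from one of them is distributed as $\Lambda$. At a given $u$, the points whose vertex lies in $[0,L]$ fill a $v$-interval of length $uL$. The mean number of vertices is therefore $L/2$.

At the vertex $x$ of such a point, apply the shear $(u',v')\mapsto(u',v'+u'x)$. It preserves the law of $\Lambda$ and moves the point to height $-\sigma/u$. The vertex is a strict local minimum of $F$ if no other point of the strip has absolute height at most $|\sigma|/u$. It is hidden if some point has smaller absolute height, and ties have probability zero.

By reflection symmetry, the first event has probability $P(u,2|\sigma|/u)$. Thus $F$ has on average $L\Psi(\sigma)$ local minima and $L(\frac12-\Psi(\sigma))$ hidden vertices.

***Proof of Theorem 1(a)***— Each strict local minimum of $F$ lies in an arbitrarily short tongue of positive depth. By (P2), it is counted in the limit $\epsilon Q^2\to0$. Partition $R$ into windows, use (P3), and average over the position of the partition. Fatou's lemma gives

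$$
\liminf N_\epsilon(Q)/Q^2\ge\int_E\Psi\,d\rho.
$$

The same argument shows that the number of hidden vertices is at least

$$
Q^2\Big[\tfrac12|R\setminus E|+\int_E(\tfrac12-\Psi)\,d\rho-o(1)\Big].
$$

There are $\frac12|R|Q^2+O(Q)$ vertices in all. Subtracting gives $N_\epsilon(Q)\le N_0(Q)\le Q^2\int_E\Psi\,d\rho+o(Q^2)$. ∎

***Proof of Theorem 1(c)***— The number of tongues in a window is at most the number of vertices there plus $O(1)$. By the total vertex count, the mean number of vertices in a window is at most $L/2+o(1)$. Compact parts of the strip already supply a limiting mean arbitrarily close to $L/2$. Hence the vertex counts are uniformly integrable, and vertices from outside large compact parts are negligible.

It follows that windows based outside $E$ contribute nothing in the limit. On $E$, (P2) shows that the window count converges in law to $N_{\lambda/\kappa}[F|_{[0,L]}]$, unless this monotone function of $\lambda$ jumps at the given value with positive probability. Over all integers $L$, this excludes only countably many $\lambda$.

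By (P3) and averaging, the upper and lower limits of $N_\epsilon(Q)/Q^2$ both lie within $|R|/L$ of

$$
\frac1L\int_E\mathbb E\,N_{\lambda/\kappa}[F|_{[0,L]}]\,d\rho.
$$

Letting $L\to\infty$ shows that they coincide. Their common value $\mathcal F(\lambda)$ is nonincreasing. ∎

***The function $\Psi$***— If the box $(-u,1-u)\times(0,A)$ contains a point of $\Lambda$, it contains a primitive one. For $A\le1$ it contains at most one primitive point, because two would span a triangle of area at least $1/2$ with the origin. Primitive points have mean density $6/\pi^2$ [21]. Hence $P=1-6A/\pi^2$ for $A\le1$. The range $u<2|\sigma|$ contributes $O(\sigma^2)$ to (7), and the stated expansion follows.

For positivity, suppose that $1-u<a<1/(2A)$. The lattice with basis $(a,\tau)$ and $(0,1/a)$ avoids the box for small $\tau>0$, and so do all nearby lattices. The integrand of (7) is therefore positive for $u$ near 1.

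For general $A$, $P$ is an integral of the collision kernel of the periodic Lorentz gas, computed by Marklof and Strömbergsson [22]. In our normalisation, with $\Upsilon(x)=\min\{1,\max\{0,x\}\}$,

$$
P(u,A)=\frac6{\pi^2}\int_A^\infty\!\!\int_0^1\Upsilon\!\left(1+\frac{\xi^{-1}-\max\{u,1-u,u',1-u'\}}{|u-u'|}\right)du'\,d\xi.\tag{17}
$$

This formula evaluates (7) and is not needed in the proofs.

### C. Farey Interpretation of the Saturation

Let $\epsilon$ be small and put $M=\epsilon^{-1/2}$. We may assume that $Q\ge C_1M$ with $C_1$ large, since otherwise (14) already gives $N_\epsilon=O(1/\epsilon)$.

Write $f_Q=\min(J_\epsilon^{\rm on},G)$, where $G$ is the minimum of $J_0+\eta$ and the branches with $k\ge\ln^2\epsilon$. For these branches the exponential error in (13) is at most $\epsilon^2$. By (P1), $N_0[J_\epsilon^{\rm on}]=O(\ln^4\epsilon)$.

***Location of the walls***— By Dirichlet's theorem, every $\rho$ lies in an arc

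$$
I_{p/q}=\{\rho:\ |q\rho-p|\le2/Q\}
$$

with $p/q$ reduced and $q\le Q/2$. For $q$ consecutive values of $k$, the points $k\rho$ modulo 1 lie within $1/q$ of the points of a grid of spacing $1/q$. Some complete pass in $G$ therefore has $|y_{kl}|\le2/q$, and

$$
-\epsilon^2\le G-J_0\le Cq^{-2}+\epsilon^2\quad\text{on }I_{p/q}.\tag{18}
$$

For bounded $q$, the upper bound comes from the clipping.

Taking $\epsilon$ fixed and small in (18) shows that $f_Q=J_Q$ outside finitely many arcs, as claimed in Sec. III. In general, $G-J_0>\epsilon/2$ is possible only on arcs with $q\le C_0M$, for a large constant $C_0$. These arcs are disjoint when $C_1>4C_0$. From now on we consider only them.

***Tongues inside one arc***— We claim that $N_\epsilon[G|_{I_{p/q}}]=O(1)$. Only $O(1)$ incomplete branches meet the arc, so by (P1) it suffices to treat the complete ones. Writing $\rho=p/q+x$,

$$
y_{kl}=r/q-b(\rho)+kx,\qquad r=kp-lq,\qquad|kx|\le2/q.
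$$

By (13) and (18), a branch attaining $G$ has $|y_{kl}|\le C/q$. Hence only $O(1)$ values of $r$ matter.

For fixed $r$, the $y_{kl}$ form an arithmetic progression of step $|qx|\le2/Q$, and each term increases with $\rho$. Cut the arc at $x=0$ and at the zeros of the two end terms. On each piece there are two cases.

- All terms have the same sign. Then one fixed end term minimises $g$, so the clipped minimum is within $2\epsilon^2$ of a single clipped branch.
- Both signs occur. Then some $|y_{kl}|\le1/Q$, so the minimum is within $CQ^{-2}+\epsilon^2\le\epsilon/2$ of $J_0$.

In both cases (P2) gives $O(1)$ tongues. The claim follows from (P1) and (P3).

***Uniform bound***— Take a largest family of disjoint $\epsilon$-tongues of $f_Q$. Discard the $O(\ln^4\epsilon)$ tongues whose lowest value is attained by $J_\epsilon^{\rm on}$, and the $O(1)$ that contain a zero of $J_0'$.

Each remaining tongue is an $\epsilon$-tongue of $G$ on which $J_0$ is monotone. At the endpoint where $J_0$ is lower, $f_Q-J_0>\epsilon-\epsilon^2$. This endpoint lies in an arc, and we assign the tongue to that arc.

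If the arc contains no zero of $J_0'$, all its tongues are assigned by the endpoint on the same side. At most one of them then leaves the arc, so the arc receives at most $1+N_\epsilon[G|_{I_{p/q}}]$ tongues. The $O(1)$ other arcs receive at most one more.

There are $O(M^2)$ arcs, so $N_\epsilon(Q)\le C/\epsilon$ for small $\epsilon$. The bound extends to all $\epsilon$, because $N_\epsilon$ is nonincreasing and $f_Q$ is bounded. With (14), this proves the first assertion of Theorem 1.

***Shape of a wall***— Now let $Q/M\to\infty$ and fix a small $a>0$. Arcs with $q<aM$ receive $O(a^2/\epsilon)$ tongues in total.

On the other arcs, for each $r$, the values $kx$ fill the segment from 0 to $Qx$ to within $O(1/Q)$. Also $J_0$ and $b$ vary by $O(1/(qQ))=o(\epsilon)$. Therefore, uniformly on the arc,

$$
\begin{aligned}
G(p/q+x)&=J_0(p/q)+\kappa(p/q)\,d(x)^2+o(\epsilon),\\
d(x)&=\operatorname{dist}\big(b(p/q),\ \{r/q+\tau Qx:\ r\in\mathbb Z,\ 0\le\tau\le1\}\big).
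\end{aligned}\tag{19}
$$

The function $d$ equals $\|qb(p/q)\|/q$ at $x=0$. It is nonincreasing as $x$ moves away from 0 and vanishes at both ends of the arc. Up to $o(\epsilon)$, $G$ thus has a single peak of height $h_{p/q}$, and it has no $\epsilon$-tongue inside the arc.

Such an arc receives at most one tongue, with $O(1)$ exceptions in total. It receives none unless $h_{p/q}>(1-a)\epsilon$ and $J_\epsilon^{\rm on}-J_0>\epsilon/2$ somewhere on it.

Conversely, consider the fractions with $q\ge aM$, $h_{p/q}>(1+a)\epsilon$ and $J_\epsilon^{\rm on}(p/q)\ge G(p/q)$. Two consecutive ones enclose an $\epsilon$-tongue, since the lower of the two facing arc ends lies more than $\epsilon$ below both.

***Counting the walls***— We first show that $qb(p/q)$ is equidistributed modulo 1, independently of $(p/q,q/M)$. Fix an integer $\nu\ne0$, and sum $e^{2\pi i\nu qb(p/q)}$ over all $p$ with $p/q$ in a given interval.

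On a block of $B$ consecutive $p$, the phase is linear up to $O(B^2/q)$, with increment $\nu b'$. The block sum is therefore at most $\min\{B,\|\nu b'\|^{-1}\}+o(1)$ in modulus. By (H3), $\nu b'$ is an integer at only finitely many points. Letting $q\to\infty$ and then $B\to\infty$ shows that the whole sum is $o(q)$.

Möbius inversion imposes coprimality. A common divisor $e$ replaces $\nu$ by $e\nu$, and divisors $e>B$ contribute $O(M^2/B)$ in total. Weyl's criterion now gives the equidistribution.

Reduced fractions with $q\le tM$ number $(3/\pi^2)t^2M^2$ per unit length, asymptotically. The condition $h_{p/q}>\epsilon$ reads $q/M<\sqrt\kappa\,\|qb\|$. The fractions with $q\ge aM$ and $h_{p/q}>(1\pm a)\epsilon$ therefore have limiting density

$$
M^2\left[\frac{3\kappa}{\pi^2}\int_0^1\|z\|^2dz+O(a)\right]=\frac1\epsilon\left[\frac{\kappa}{4\pi^2}+O(a)\right].
$$

It remains to restrict the count to $E$. These fractions are at least $\epsilon/C_0^2$ apart, so their number in $[\rho,\rho+\epsilon]$ is a uniformly bounded function of $\rho$. Its integral converges on every interval, and hence on every measurable set.

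Apply Lemma 2 with $\delta=\epsilon$. For almost every $\rho\in E$, these fractions eventually all have $J_\epsilon^{\rm on}\ge G$. For almost every $\rho\notin E$, eventually $J_\epsilon^{\rm on}-J_0<\epsilon/2$ on all their arcs. By dominated convergence, the upper and lower counts are both

$$
\frac1\epsilon\left[\frac1{4\pi^2}\int_E\kappa\,d\rho+O(a)+o(1)\right].
$$

Letting $a\to0$ proves Theorems 1(b) and 2(a).

Under the condition of Theorem 1(d), Lemma 2 gives $|E|>0$, so (8) and (9) are positive. By (9), $\mathcal F(\lambda)>0$ for large $\lambda$, and hence for all $\lambda$ by monotonicity. This completes the proof of Theorem 1. ∎

### D. Box-Counting Analysis

The link between the number of oscillations of a function and its variation is known [23]. We need an elementary form of it.

Sample $f_Q$ at $n$ points and join the values by a polygon. The depth of a valley is its distance below the lower adjacent maximum. Repeatedly fill the shallowest valley up to that maximum. Each step removes one valley and lowers the variation by twice its depth.

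The extrema that remain are values of $f_Q$ in their original order. So when $i$ valleys remain, the bound $N_\epsilon\le C/\epsilon$ shows that the shallowest has depth at most $C/i$. The final polygon has no valley, so its variation is at most twice the range of $f_Q$. Since at most $\min\{n,CQ^2\}$ valleys were filled, the sampled variation is $O(\ln\min\{n,Q^2\})$. In particular, the total variation is $O(\ln Q)$.

Divide $R$ into columns of width $\delta$ and sample two points in each. The oscillations of $f_Q$ in the columns then sum to $O(\ln\delta^{-1})$. Hence $O(\delta^{-1}\ln\delta^{-1})$ squares cover the graph.

The sampled bound passes to the pointwise limit of $f_Q$, which equals $J_\infty$ except at finitely many points. The graph of $J_\infty$ thus has upper box dimension at most 1. It projects onto $R$, so its dimension is exactly 1. This proves Theorem 2(b). ∎

### E. Verification for the Hodgkin–Huxley Equations

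***Stability***— Linearising (1) at rest and eliminating the gates gives the classical small-signal admittance [24]. With rounded coefficients, it is

$$
Y(z)=z+0.6771-\frac{1.822}{z+4.224}+\frac{0.00840}{z+0.1174}+\frac{0.1554}{z+0.1832}.\tag{20}
$$

The constant is the total resting conductance. The three fractions are $(\partial_xI_{\rm ion})(\partial_V\dot x)/(z+\alpha_x+\beta_x)$ for $x=m,h,n$, where $I_{\rm ion}$ is the ionic current in (1).

For $\operatorname{Re}z\ge0$ we have $\operatorname{Re}Y\ge0.677-0.432>0$. The Jacobian at rest therefore has no eigenvalue in this half-plane. For small $J$, solutions stay within $O(J)$ of rest, and their Jacobians stay within $O(J)$ of this stable matrix. Hence (H1) holds.

***Crest and frequency dependence***— Write $Z_0=1/Y(0)$, $Z_1e^{i\phi_1}=1/Y(i\omega)$ and $Z_2e^{i\phi_2}=1/Y(i\rho\omega)$, with $Z_1,Z_2>0$. Put $S=Z_0+Z_1+Z_2$. Since $W$ is smooth up to $J=0$,

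$$
\frac{W-V_r}{J}=Z_0+Z_1\sin(2\pi\theta_1+\phi_1)+Z_2\sin(2\pi\theta_2+\phi_2)+O(J),\tag{21}
$$

together with all derivatives in $\theta$ and $\rho$.

The leading term has a unique, nondegenerate maximum $S$. This maximum persists for small $J$, and there $\partial_JW=S+O(J)>0$. Hence (H2) holds when $\mu=V_{\rm th}-V_r$ is small. To leading order in $\mu$,

$$
J_0=\frac\mu S,\qquad
\kappa=\frac{2\pi^2\mu}{S^2}\,\frac{Z_1Z_2}{Z_1+\rho^2Z_2},\qquad
b=\frac{1-\rho}4-\frac{\phi_2-\rho\phi_1}{2\pi}.\tag{22}
$$

The functions $Z_2$ and $\phi_2$ are analytic in $\rho$. As $\rho$ goes from 0 to $\infty$, $Z_2$ tends to 0 and $\phi_2$ goes from 0 to $-\pi/2$. So neither $(1/S)'$ nor $\phi_2''$ vanishes identically. Each has finitely many zeros in $R$, all of finite order.

As $\mu\to0$, $J_0'/\mu$ and $-2\pi b''$ converge to these two functions with all derivatives. By Rolle's theorem, they too have finitely many zeros for small $\mu$. This is (H3).

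***The onset does not dominate***— Take $\omega=0.2$ and $\rho_0=2$. By stability, $V-V_r=J\,[w(t)+w_{\rm tr}(t)]+O(J^2)$ uniformly in $t\ge0$. Here $w$ and $w_{\rm tr}$ are the steady and transient parts of the inverse Laplace transform of

$$
\frac1{Y(z)}\left(\frac1z+\frac{0.2}{z^2+0.04}+\frac{0.4}{z^2+0.16}\right).
$$

The zeros of $Y$ are $-4.675$, $-0.1207$ and $-0.203\pm0.383i$. The residues of $1/Y$ there are $0.101$, $-0.0012$ and $0.450\pm0.031i$. Thus, to the digits shown,

$$
\begin{aligned}
S-w(t)&=1.44\,[1-\cos(0.2t-1.227)]+2.41\,[1-\cos(0.4t-1.814)],\\
w_{\rm tr}(t)&=-1.39\,e^{-0.203t}\sin(0.383t+0.57)-0.019\,e^{-4.68t}+0.003\,e^{-0.121t}.
\end{aligned}\tag{23}
$$

The two tones peak at different times, and the minimum of $S-w$ is about 0.064. The following bounds leave ample room for rounding.

| Time (ms) | $S-w$ exceeds | $w_{\rm tr}$ is below |
|---|---|---|
| $0\le t\le6.5$ | 0.05 | 0.01 |
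| $6.5\le t\le25$ | 0.6 | 0.4 |
| $t\ge25$ | 0.05 | 0.01 |

In the first row, the sine in $w_{\rm tr}$ is positive. In the other rows, $w_{\rm tr}$ is bounded by its exponential envelope. The bound 0.6 comes from the second term of $S-w$ for $t\le18$, and from the first term for $t\ge18$.

Hence $w+w_{\rm tr}\le S-0.04$ at all times. For small $\mu$,

$$
J_\infty(2)\ge\frac{\mu}{S-0.04}-O(\mu^2)>J_0(2),
$$

which is the condition of Theorem 1(d).

For the linearised dynamics, a generalised integrate-and-fire neuron in the sense of Ref. [25], the nonlinear remainders vanish. The argument then applies to every $\mu>0$, and (22) is exact. This proves Theorem 3. ∎

## V. Conclusion

For a stable two-tone response with a nondegenerate crest, the number of threshold tongues is of order $\min\{T^2,1/\epsilon\}$, provided that the onset does not set the threshold at almost every detuning. Equations (8) and (9) give the constants in the two regimes, and a single function of $\epsilon T^2$ connects them. The Farey hierarchy arises from coincidences between the peaks of the two tones, and the limiting curve has box dimension 1.

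These results are unconditional for the full HH equations at small detection levels and for the associated integrate-and-fire neuron. We have not verified (H1)–(H3) at the 50 mV level used in Ref. [8]. Trajectories near that threshold are strongly amplified, and stability may fail near low-order ratios, where such excursions recur quickly. Checking the hypotheses and the onset condition on one detuning interval would establish the quadratic law there for full action potentials.

## References

[1] A. L. Hodgkin and A. F. Huxley, J. Physiol. **117**, 500 (1952).

[2] E. M. Izhikevich, *Dynamical Systems in Neuroscience* (MIT Press, 2007).

[3] N. Grossman *et al.*, Cell **169**, 1029 (2017).

[4] E. Mirzakhalili, B. Barra, M. Capogrosso and S. F. Lempka, Cell Syst. **11**, 557 (2020).

[5] T. Plovie, R. Schoeters, T. Tarnaud, W. Joseph and E. Tanghe, Bioelectromagnetics **46**, e22522 (2025).

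[6] E. Cerpa, N. Corrales, M. Courdurier, L. E. Medina and E. Paduro, "The impact of high frequency-based stability on the onset of action potentials in neuron models," arXiv:2402.05886.

[7] E. Paduro, A. Chaillet and M. Sigalotti, "A mathematical characterization of neural activation induced by temporal interference stimulation," arXiv:2605.16761.

[8] M. Mishra, M. Sunil Kumar, Z. Qi and A. Ganesan, "Multitongue frequency fractal dynamics in Hodgkin–Huxley neurons induced by temporal interference stimulation," arXiv:2601.14135.

[9] K. Aihara, G. Matsumoto and Y. Ikegaya, J. Theor. Biol. **109**, 249 (1984).

[10] S.-G. Lee and S. Kim, Phys. Rev. E **73**, 041924 (2006).

[11] O. V. Gendelman and G. Karmi, "Basic mechanisms of escape of a harmonically forced classical particle from a potential well," arXiv:1812.10544.

[12] J. Casado-Pascual, D. Cubero and F. Renzoni, "Universal asymptotic behavior in nonlinear systems driven by a two-frequency forcing," Phys. Rev. E **88**, 062919 (2013).

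[13] H. Chen, J. M. Fraser and H. Yu, "Dimensions of the popcorn graph," arXiv:2007.08407.

[14] A. Banaji and H. Chen, "Dimensions of popcorn-like pyramid sets," arXiv:2212.06961.

[15] J. Marklof and A. Strömbergsson, Ann. Math. **172**, 1949 (2010).

[16] C. P. Dettmann, J. Marklof and A. Strömbergsson, "Universal hitting time statistics for integrable flows," J. Stat. Phys. **166**, 714 (2017).

[17] N. D. Elkies and C. T. McMullen, "Gaps in $\sqrt n$ mod 1 and ergodic theory," Duke Math. J. **123**, 95 (2004).

[18] J. Stark, "Invariant graphs for forced systems," Physica D **109**, 163 (1997).

[19] L. van den Dries and C. Miller, "Geometric categories and o-minimal structures," Duke Math. J. **84**, 497 (1996).

[20] I. Vinogradov, "Effective equidistribution of horocycle lifts," arXiv:1607.04769.

[21] C. L. Siegel, "A mean value theorem in geometry of numbers," Ann. Math. **46**, 340 (1945).

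[22] J. Marklof and A. Strömbergsson, "Kinetic transport in the two-dimensional periodic Lorentz gas," Nonlinearity **21**, 1413 (2008).

[23] J. Picard, "A tree approach to $p$-variation and to integration," Ann. Probab. **36**, 2235 (2008).

[24] A. Mauro, F. Conti, F. Dodge and R. Schor, J. Gen. Physiol. **55**, 497 (1970).

[25] M. J. E. Richardson, N. Brunel and V. Hakim, J. Neurophysiol. **89**, 2538 (2003).
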